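\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\para}[1]{\paragraph{\textbf{\emph{#1}}}}

\title{A Near-Quadratic Algorithm for 3D Euclidean 2-Center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^3$, the Euclidean $2$-center problem asks for two congruent balls of smallest radius that together contain all of them. We give a randomized algorithm that solves it exactly in $O(n^{2+\eps})$ expected time on every input, for any $\eps>0$. The best previous bound in terms of $n$ alone was $O(n^3\log^5 n)$. This settles an open problem of Agarwal, Ben Avraham, and Sharir.
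\end{abstract}

\section{Introduction}
Consider a set $P$ of $n$ points in $\R^3$. A \emph{$2$-center} of $P$ is a pair of congruent balls, of the smallest possible radius $r^*$, whose union contains $P$. We write $r_0$ for the radius of the smallest single ball containing $P$. The bisector plane of the two centers divides $P$ between the balls, so one can solve the problem by examining all $O(n^3)$ partitions of $P$ by a plane. We aim for near-quadratic time, however close the two centers may be.

\para{Related work.}
Sharir~\cite{Sha97} found the first near-linear algorithm in the plane. It was improved in~\cite{Epp97,Chan99a}, among others, and Cho, Oh, Wang, and Xue~\cite{COWX24} reached the optimal $O(n\log n)$ bound. Agarwal and Phillips~\cite{AP08} extended the framework of Sharir and Eppstein to allow outliers. When the disks are well separated, they guess a separator line and move one center along the boundary of a region defined by the points on its side. When the disks are nearly concentric, they guess a common point, order the input around it, and prune the resulting partitions by monotonicity.

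In $\R^3$, Agarwal, Efrat, and Sharir~\cite{AES99} obtained $O(n^{3+\eps})$ time. Agarwal, Ben Avraham, and Sharir~\cite{ABS13} reduced this to $O(n^3\log^5n)$ expected time. They also carried the well-separated case over to $\R^3$, in $O(n^2\log^5 n/(1-r^*/r_0)^3)$ expected time. This bound becomes arbitrarily large for nearly concentric balls. They left two problems open: to find an algorithm that is near-quadratic on all point sets, and to decide whether the problem is 3SUM-hard. Blank et al.~\cite{BBC26} recently proved 3SUM-hardness, and they list $O(n^3\log^5 n)$ as the best upper bound. Since 3SUM now has truly subquadratic algorithms~\cite{AV26}, their reduction does not show that the exponent $2$ is optimal, and we make no such claim.

\para{Our results.}
We solve the first of these problems with an $O(n^{2+\eps})$ expected-time algorithm. It keeps the two-case plan of~\cite{Sha97,Epp97,AP08}. In space, however, a common point of the balls does not order the input, so there is no monotone matrix to search. We replace the matrix search by a recursion in the space of planes, which makes the order of more and more \emph{pairs} of points known. A convex program locates the bisector accurately enough for this three-dimensional recursion to branch like a two-dimensional one. The recursion stops when the bisector is known to within the distance between the centers. At that scale the balls behave as if they were well separated.

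Nearly antipodal pairs cannot be ordered in this way. The recursion therefore ends with two almost sorted lists, whose relative order is unknown. Section~\ref{sec:balls} develops the basic tools. Section~\ref{sec:far} treats the well-separated case in a strengthened form, whose cost depends only on the disorder inside two such lists. Section~\ref{sec:near} treats the nearly concentric case, and Section~\ref{sec:opt} computes the optimal radius.

We use a real RAM that can compute and compare roots of polynomials of constant degree. No general position is assumed. Fix $\eps>0$ and put $\rho=\lceil n^\eps\rceil$. The notation $O^*(f)$ means $O(f\cdot n^{a\eps})$ for an absolute constant $a$, where the constant of proportionality may depend on $\eps$. Random choices affect only the running time. The sampling properties used below hold with high probability, and we restart the fixed-radius algorithm if it exceeds its bound on time or recursion depth.

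\section{Intersections of Unit Balls}
\label{sec:balls}
Until Section~\ref{sec:opt} the radius is fixed and scaled to $1$, and $r_0>1$. Let $B(c)$ be the closed unit ball centered at $c$, and let $\I(Y)=\bigcap_{p\in Y}B(p)$. We treat a plane as an affine function $h$. A point $x$ is \emph{left} of $h$ if $h(x)\le0$, and \emph{right} of $h$ otherwise.

\para{Covers and their structural properties.}
A \emph{cover} is a pair $(c_1,c_2)$ with $P\subseteq B(c_1)\cup B(c_2)$. For a given cover, let $\delta=|c_1-c_2|$, let $m$ be the midpoint of the centers, let $h^*$ be their bisector with $c_1$ on its left, and let $D$ be the set of points of $P$ left of $h^*$. Then $D\subseteq B(c_1)$ and $P\setminus D\subseteq B(c_2)$. All of $P$ is within $1+\delta$ of $c_1$, so $\delta\ge\delta_0:=r_0-1>0$.

The covers form a compact semialgebraic subset of $\R^6$. A cover is \emph{tight} if it minimizes $\delta$ in its connected component. Versions of the next observation appear in~\cite{Sha97,ABS13,COWX24}.

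\begin{lemma}\label{lem:tight}
Suppose $(c_1,c_2)$ is tight and $\langle x-c_1,c_2-c_1\rangle>0$. Then some $p\in P$ satisfies $|p-c_1|=1<|p-c_2|$ and $\langle p-c_1,x-c_1\rangle\le0$. In particular, $p\in D$ and $|p-x|^2\ge1+|x-c_1|^2$. The symmetric statement holds for $c_2$.
\end{lemma}
\begin{proof}
Otherwise, moving $c_1$ slightly toward $x$ keeps $P\setminus B(c_2)$ covered and decreases $\delta$.
\end{proof}

A pair $(c_1',c_2')$ \emph{represents} the cover $(c_1,c_2)$ if there is a set $R\subseteq P\setminus D$ with $P\setminus R\subseteq B(c_1')$ and $R\subseteq B(c_2')$. By convexity, the segments from $(c_1,c_2)$ to $(c_1',c_2)$ and from there to $(c_1',c_2')$ then consist of covers. We will list a representative of every tight cover, and hence a cover in every component.

\para{Data structures.}
We preprocess a set $Y\subseteq P$, which we then call a \emph{basic set}, as follows. Form samples $Y=Y_0\supseteq Y_1\supseteq\cdots$, keeping each point with probability $1/\rho$ at each step. Unit balls cut only polynomially many subsets out of $P$. So, with high probability, the samples are empty after $O(1/\eps)$ steps, and \emph{every} unit ball containing $Y_{i+1}$ misses only $O(\rho\log n)$ points of $Y_i$.

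On each $Y_i$ build a balanced tree, and at each node keep the intersection of the unit balls centered at its points. An intersection of $k$ unit balls can be built in $O(k\log k)$ expected time and supports membership tests in $O(\log k)$ time~\cite{CS89}. We can thus report $Y_i\setminus B(c)$ in polylogarithmic time per point. The preprocessing takes $O^*(|Y|)$ time.

A set is \emph{stored} if it is given as a union of $O^*(1)$ basic sets. Using dyadic blocks, we can store all contiguous ranges of an array of length $k$ in $O^*(k)$ time. Using a segment tree over time, as in~\cite{ABS13}, we can store in $O^*(k)$ time all versions of a set built by a known sequence of $k$ insertions and deletions.

A \emph{program} minimizes a function of $O(1)$ variables $x$ subject to constraints $p\in B(c_Y(x))$ for all $p\in Y$, where $Y$ ranges over $O(1)$ stored sets. The domain, the objective, and the maps $c_Y$ have constant description complexity. All our programs are convex in suitable coordinates. We clip their domains to a large box and break ties lexicographically. By Helly's theorem, the optimum, or the infeasibility, is then determined by a \emph{basis} of $O(1)$ constraints.

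We solve programs by Clarkson's method~\cite{Cla95}, as adapted to queries by Chan~\cite{Chan96}. Suppose we want the optimum for the $i$th samples together with an explicit set $W$ of constraints. We recursively solve for the $(i+1)$st samples and $W$, add the $O^*(1)$ violated constraints of the $i$th samples to $W$, and repeat. We stop when nothing is violated or a subproblem is infeasible. Every other round adds a new member of a fixed basis to $W$, so there are $O(1)$ rounds. The recursion has depth $O(1/\eps)$. At its bottom only $O^*(1)$ explicit constraints remain, and we use brute force. This proves the following.

\begin{lemma}\label{lem:program}
A program over stored sets can be solved in $O^*(1)$ time.
\end{lemma}

\para{Spheres crossing an intersection of balls.}
Fix a plane $\lambda$ and a nonempty stored set $L$ left of $\lambda$, and put
$$K=\I(L)\cap\{\lambda\le0\}.$$
The first part of the next lemma is essentially from~\cite{ABS13}.

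\begin{lemma}\label{lem:circle}
Let $a\ne b$ be points right of $\lambda$, and let $C=\partial B(a)\cap\partial B(b)$. Then $C\cap K$ is empty, a point, or an arc that meets $\partial K$ only at its endpoints. The same holds if $C$ is the section of $\partial B(a)$ by a plane orthogonal to $\lambda$. Consequently, $K\cap\partial B(a)$ projects injectively onto a convex subset of $\lambda$.
\end{lemma}
\begin{proof}
The center of $C$ is right of $\lambda$, so the part $C^-$ of $C$ left of $\lambda$ is shorter than a semicircle. Let $q\in L$. It suffices to show that a point of $C^-$ strictly between two points of $C^-\cap B(q)$ is interior to $B(q)$. If $q$ is on the line $ab$, its distance to the points of $C$ is constant and different from $1$, and the claim follows.

Otherwise, if the claim fails, the point $f$ of $C$ farthest from $q$ lies between the two points, and $|f-q|\ge1$. Then $C^-$ contains two points at distance $1$ from $q$, possibly equal, that are mirror images in the plane $abq$. Their midpoint $o$ lies in this plane, is left of $\lambda$, and is equidistant from $a,b,q$. As $C^-$ is shorter than a semicircle, $o$ is on the same side of the line $ab$ as $f$, whereas $q$ is on the other side. So the radius $oq$ crosses the chord $ab$. This is impossible, because $oq$ is left of $\lambda$ and $ab$ is right of it.

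For a section, take $b$ to be the mirror image of $a$ in the cutting plane. If that plane contains $a$, then $C$ is a great circle, both $C^-$ and $C\cap B(q)$ are shorter than a semicircle, and the claim is immediate. Finally, $K\cap\partial B(a)$ lies in the left hemisphere, and we have shown that its projection meets every line in a connected set.
\end{proof}

Let $S$ be a set of points right of $\lambda$, and let $Q\subset\partial K$ be finite. We want to store $S\setminus B(c)$ for every $c\in Q$. This is trivial if $K$ is a single point, so assume that it has an interior. We sweep $K$ by a plane orthogonal to $\lambda$. Moving $S$ infinitesimally to the left decreases all its distances to $Q$ and changes none of the required sets. We then perturb $S$ and the sweep direction symbolically by smaller infinitesimals, so that the events below are generic and occur one at a time.

The sweep plane cuts $\partial K$ in a closed convex curve. By Lemma~\ref{lem:circle}, each sphere $\partial B(a)$ with $a\in S$ meets this curve during one interval of time. Within that interval it has two \emph{marks} on the curve, which move continuously. Marks of $a$ and $b$ meet at most twice. Lemma~\ref{lem:circle} also applies to each single point of $L$. Hence the time interval of $a$, its marks at a given time, and its meetings with $b$ are given by convex programs, either in the projection or along an arc. Each takes $O^*(1)$ time.

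We sort the $O(|S|^2)$ events and maintain the cyclic order of the marks in a search tree. A point of $Q$, or the birthplace of two marks, is located by binary search, comparing angles around an interior point of the current section. The set $S\setminus B(c)$ is constant on each gap between marks. An event creates $O(1)$ gaps, and the set of each differs in at most one point from that of an existing gap. These sets therefore form a tree of size $O(|S|^2)$. A tour of the tree produces them all by $O(|S|^2)$ insertions and deletions. We have shown:

\begin{lemma}\label{lem:sweep}
The sets $S\setminus B(c)$, for all $c\in Q$, can be stored in $O^*(|S|^2+|Q|)$ time.
\end{lemma}

\section{Well-Separated Balls}
\label{sec:far}
This section finds a representative of a cover when a suitable plane between its centers is given. Section~\ref{sec:near} will call the procedure many times, so its running time must not depend linearly on $n$.

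\para{Separator planes.}
From now on, $L$ is the set of all points of $P$ left of $\lambda$. We call $\lambda$ a \emph{separator} for a cover if $c_1$ is left of $\lambda$ and $\emptyset\ne L\subseteq D$. Suppose the cover is tight, $h^*$ is scaled so that $|\nabla h^*|\ge1$, and
\begin{equation}\label{eq:sep}
|\lambda(x)-h^*(x)-\delta/4|\le\delta/8\qquad\text{for all }x\in P\cup\{c_1,c_2\}.
\end{equation}
Then $\lambda$ is a separator. Indeed, $L\subseteq D$ and $\lambda(c_1)<0<\lambda(c_2)$, and Lemma~\ref{lem:tight} with $x=c_1+\nabla\lambda$ supplies a point of $L$.

\para{Almost sorted lists.}
A \emph{layout} partitions $P$ into two sets $P^-,P^+$ and two lists $X_1,X_2$, and gives each point $p$ of a list an integer \emph{slack} $d(p)\ge0$. Its \emph{weight} is $M=1+\sum_p d(p)$. Ranks in each list start at $1$. Set $\lo(p)=\mathrm{rank}(p)-d(p)$ and $\hi(p)=\mathrm{rank}(p)+d(p)$. Each integer $t\in[0,|X_i|]$ splits $X_i$ into
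$$E_i(t)=\{p:\hi(p)\le t\},\qquad U_i(t)=\{p:\lo(p)\le t<\hi(p)\},\qquad F_i(t)=\{p:t<\lo(p)\}.$$
The set $D$ \emph{fits} the layout at $(t_1,t_2)$ if it contains $P^-\cup E_1(t_1)\cup E_2(t_2)$ and avoids $P^+\cup F_1(t_1)\cup F_2(t_2)$. The fit is \emph{loose} if $U_1(t_1)\cup U_2(t_2)\ne\emptyset$.

A layout is presented as follows. The points of positive slack are listed with their ranks. The sets $P^-$, $P^+$, and $L$ are stored. The points of slack zero in any prefix or suffix of a list can be obtained as a stored set in $O^*(1)$ time. After we sort the points of positive slack by $\hi$ and by $\lo$ and preprocess these arrays, in $O^*(M)$ time, every $E_i(t)$ and $F_i(t)$ is stored as well.

Two points of the same list \emph{overlap} if their intervals $[\lo,\hi)$ meet. If $p$ overlaps $q$ and $d(q)\le d(p)$, their ranks differ by less than $2d(p)$. So there are $O(M)$ overlapping pairs. Also, $\sum_t|U_i(t)|\le2M$.

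We allow the two centers to be confined to closed convex sets $\Omega_1,\Omega_2$ of constant complexity, where $\Omega_1$ is closed under translation in the direction $\nabla\lambda$. Fix a cover in $\Omega_1\times\Omega_2$ that has $\lambda$ as a separator and whose set $D$ fits loosely at $(t_1,t_2)$. By trying both orders of the lists, we may assume that
$$u:=|U_1(t_1)|\ge|U_2(t_2)|,\qquad\text{so } u\ge1 .$$

\para{Computing candidate centers.}
To \emph{push} a point of $K$ is to move it in the direction $\nabla\lambda$ as far as $K$ allows. Pushing keeps the point within distance $1$ of all of $L$, and does not increase its distance to any point right of $\lambda$. So a ball loses no point of $P$ when its center is pushed.

Define $E_2(|X_2|+1)$ by adding to $E_2(|X_2|)$ a dummy point right of $\lambda$, at distance greater than $1$ from $\lambda$. For $Y\subseteq P$ let
$$K(Y,t)=K\cap\Omega_1\cap\I(P^-\cup Y\cup E_2(t)),\qquad \varphi_t(c)=\max_{q\in E_2(t+1)}|c-q|^2 .$$
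If $K(Y,0)\neq\emptyset$, the \emph{level} $\lev(Y)$ is the largest $t$ with $K(Y,t)\ne\emptyset$. For this $t$, let $c(Y)$ minimize $\varphi_t$ on $K(Y,t)$. The minimizer is unique by strict convexity, and the minimum exceeds $1$. If $Y$ is stored, binary search and Lemma~\ref{lem:program} give $c(Y)$ in $O^*(1)$ time.

The \emph{pieces} of $D$ are the set $E_1(t_1)$ and the singletons $\{p\}$ with $p\in D\cap(U_1(t_1)\cup U_2(t_2))$. Let $Y^*$ be their union. Since $c_1\in K(Y^*,t_2)$, we have $\lev(Y^*)\ge t_2$. Therefore $D\subseteq B(c(Y^*))$.

\begin{lemma}\label{lem:helly}
There is a union $Y$ of at most two pieces with $c(Y)=c(Y^*)$.
\end{lemma}
\begin{proof}
Let $t=\lev(Y^*)$ and $G=\{c\in K(\emptyset,t):\varphi_t(c)<\varphi_t(c(Y^*))\}$. Consider $G$ and the sets $K\cap\I(e)$ for all pieces $e$. These convex sets have no common point, and each is closed under pushing. For $G$ this uses $\varphi_t(c(Y^*))>1$. A subfamily therefore has a common point if and only if its projections onto $\lambda$ do.

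By Helly's theorem in the plane, some subfamily of at most three sets has no common point. It includes $G$, because all the other sets contain $c(Y^*)$. Thus $G\cap\I(Y)=\emptyset$ for a union $Y$ of at most two pieces. Since $K(\emptyset,t+1)\subseteq G$, we get $\lev(Y)=t$. Moreover, $c(Y^*)$ minimizes $\varphi_t$ on $K(Y,t)$.
\end{proof}

There are too many pairs of pieces from different lists to try them all. We use the level to select a few. For $p\in X_1$ of positive slack, let $b(\{p\})$ be the number of points overlapping $p$, including $p$. For each $t$ with $U_1(t)\ne\emptyset$, let $b(E_1(t))=|U_1(t)|$. Call these sets $\{p\}$ and $E_1(t)$ the \emph{seeds}, counting different values of $t$ separately. We compute $c(Y)$, where it is defined, for the following sets $Y$:
\begin{itemize}
\item[(C1)] the empty set, every seed, every point of positive slack, and every overlapping pair;
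\item[(C2)] $E_1(t)\cup\{p\}$, for every $t$ and every $p\in U_1(t)$;
\item[(C3)] $e\cup\{q\}$, where $e$ is a seed and $q$ is one of the first $b(e)$ points, in increasing order of $\lo$, of the set $\{q\in X_2: d(q)>0,\ \hi(q)>\lev(e)\}$.
\end{itemize}
There are $O(M)$ such sets, since $\sum_e b(e)=O(M)$. A persistent search tree lists those of type (C3) in logarithmic time each.

We claim that $c(Y^*)$ is among the results. Take $Y$ as in Lemma~\ref{lem:helly} with as few pieces as possible. Unless (C1) or (C2) applies, $Y=e\cup\{q\}$, where $q\in U_2(t_2)$ and $e$ is a seed with $b(e)\ge u$. If $q$ were in $B(c(e))$, we would have $c(e\cup\{q\})=c(e)$, contrary to minimality. So $\hi(q)>\lev(e)\ge t_2$. Any $q'\in X_2$ with $\hi(q')>\lev(e)$ and $\lo(q')\le\lo(q)$ belongs to $U_2(t_2)$. There are at most $u\le b(e)$ such points, including $q$. Hence $Y$ is of type (C3), which proves the claim.

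We push all the computed points. This gives $O(M)$ \emph{candidates} on $\partial K$, and the ball around one of them contains $D$.

\para{Testing the candidates.}
An interval tree divides the points of positive slack in each list into groups. The points of a group overlap pairwise, and every $U_i(t)$ lies in $O(\log n)$ groups. The squared group sizes thus sum to $O(M)$.

For a candidate $c$, find the largest $s_i\le|X_i|$ with $E_i(s_i)\subseteq B(c)$, for $i=1,2$. Let $R(c)$ be the union of $P^+$, $F_1(s_1)$, $F_2(s_2)$, and the sets $S\setminus B(c)$ for the $O(\log n)$ groups $S$ that hold $U_1(s_1)$ and $U_2(s_2)$. Points of $L$ can be dropped from the groups, since $B(c)$ contains them. One application of Lemma~\ref{lem:sweep} per group then stores all the sets $R(c)$ in $O^*(M)$ total time.

By construction, $P\setminus R(c)\subseteq B(c)$. We look for a point $c'\in\Omega_2\cap\I(R(c))$ and output the cover $(c,c')$ if there is one. Suppose $D\subseteq B(c)$. Then $s_i\ge t_i$, so $R(c)\subseteq P\setminus D$. The search succeeds, as $c_2$ is feasible, and $(c,c')$ represents our cover. In summary:

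\begin{lemma}\label{lem:layout}
Given $\lambda$, $\Omega_1$, $\Omega_2$, and a layout of weight $M$, we can compute in $O^*(M)$ time a list of covers in $(\Omega_1\cap\{\lambda\le0\})\times\Omega_2$. It contains a representative of every cover in $\Omega_1\times\Omega_2$ that has $\lambda$ as a separator and whose set $D$ fits the layout loosely.
\end{lemma}

\para{Putting pieces together.}
Let $\eta>0$ be a sufficiently small absolute constant, and fix $p_1\in P$. If $\delta>4$, then $D$ is the set of points within distance $2$ of $p_1$, or its complement, and we test both directly. If $\eta<\delta\le4$, then $P$ and both centers are within distance $6$ of $p_1$. A fixed net of $O(1)$ planes therefore contains one satisfying (\ref{eq:sep}). For each of them we apply Lemma~\ref{lem:layout} with $X_1=P$, all slacks equal to $n$, and $\Omega_1=\Omega_2=\R^3$. Every set fits this layout loosely at $(0,0)$.

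\begin{lemma}\label{lem:far}
In $O^*(n^2)$ expected time we can list covers that represent all tight covers with $\delta>\eta$.
\end{lemma}

\section{Nearly Concentric Balls}
\label{sec:near}
We now consider a tight cover with $\delta\le\eta$. The algorithm does not depend on this cover, so the analysis applies to all such covers at once.

\para{Finding a common core.}
The midpoint $m$ is within distance $2$ of $p_1$. We try $O(1)$ coordinate frames. In one of them $|m|\le\eta/4$, and $c_2-c_1$ makes an angle of at most $\eta/4$ with the positive $x$-axis. In this frame $|c_1|,|c_2|\le\eta$, and the origin plays the role of the intersector point of~\cite{AP08}. We discard any frame in which some point of $P$ has norm greater than $2$.

Let $Z$ be the ball of radius $1/2$ around the origin. In $O(n^2)$ time we delete every point that lies in $Z$, or in $\mathrm{conv}(Z\cup\{q\})$ for another point $q\in P$. A unit ball centered in $Z$ contains $Z$. By induction in decreasing order of norm, two such balls that contain the remaining points also contain the deleted ones. We will output only pairs in $Z\times Z$. These, and the paths from our cover to its representatives, are therefore covers of the original set.

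Each deleted point is interior to $B(c_1)$ or $B(c_2)$, so the points supplied by Lemma~\ref{lem:tight} all remain. For the rest of this section, $P$ denotes the remaining set.

Write a point as $p=(p_x,\bar p)$ with $\bar p\in\R^2$. We identify the plane
$$h(p)=p_x-h_0-\langle\bar h,\bar p\rangle$$
with the point $(h_0,\bar h)\in\R^3$. Then $|h^*|\le\eta$, and the cube $\Delta_0=[-2\eta,2\eta]^3$ contains the ball of radius $\delta$ around $h^*$.

\para{Probing a plane.}
Given $h\in\Delta_0$, we now compute a point that is much closer to the bisector than $|h-h^*|$, unless $|h-h^*|$ is already $O(\delta)$. Let $\nu$ be the unit normal of $h$ pointing right. Let $\sigma_p=-1$ if $p$ is left of $h$, and $\sigma_p=1$ otherwise. For each $p$, fix one of the six signed coordinate vectors $e_p$ with $\langle p,e_p\rangle\ge|p|/\sqrt3>0.28$. The \emph{probe} at $h$ is the convex program
\begin{gather*}
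\text{minimize }\ \mu^2+s\quad\text{ over }\ |c|\le\eta\ \text{ and }\ \mu,s\in[0,1],\\
\text{subject to }\ p\in B(c+\sigma_p\mu\nu+se_p)\ \text{ for all }p\in P .
\end{gather*}
We denote the optimal point by $c_h$ and the optimal value by $\tau_h^2$. We keep every basic set in six parts, according to $e_p$. A probe then takes $O^*(1)$ time once the two sides of $h$ are stored. If a probe is infeasible we abandon the frame, as the next lemma permits.

\begin{lemma}\label{lem:probe}
The probe is feasible, and there is a constant $C_0$ such that
$$|h^*(c_h)|\le\eta|h-h^*|+C_0\delta .$$
Moreover, if $|h-h^*|=O(\delta)$, then $\tau_h=\Theta(\delta)$.
\end{lemma}
\begin{proof}
Let $\xi$ and $\xi^*$ be the signed distances to $h$ and $h^*$. On the ball of radius $2$ around the origin they differ by at most $\omega:=3|h-h^*|$. Since $p$ is within distance $1$ of the nearer center,
$$|p-m|^2-\delta|\xi^*(p)|+\delta^2/4\le1 .$$
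Also, $\sigma_p\langle p-m,\nu\rangle=|\xi(p)|-\sigma_p\xi(m)\ge|\xi^*(p)|-2\omega$. So the point $z=m+\sigma_p(\delta/2)\nu$ satisfies $|p-z|^2\le1+2\delta\omega$. We have $\langle p-z,e_p\rangle\ge1/4$. Taking $s=8\delta\omega\le1/4$ gives
$$|p-z-se_p|^2\le1+2\delta\omega-s/2+s^2\le1 .$$
Thus $(m,\delta/2,8\delta\omega)$ is feasible, and
\begin{equation}\label{eq:upper}
\tau_h^2\le\delta^2/4+8\delta\omega .
\end{equation}

Now let $(c,\mu,s)$ be optimal, and put $c^\pm=c\pm\mu\nu$. Suppose $\xi^*(c)\ge0$. We claim that every $p\in D$ has $|p-c^-|^2\le1+3s+8\mu\omega$. If $\sigma_p=-1$, then $|p-c^-|^2\le(1+s)^2\le1+3s$. If $\sigma_p=1$, then $|p-c^+|^2\le1+3s$, and
$$|p-c^-|^2-|p-c^+|^2=4\mu(\xi(p)-\xi(c))\le4\mu(\xi^*(p)-\xi^*(c)+2\omega)\le8\mu\omega .$$
This proves the claim. By Lemma~\ref{lem:tight} with $x=c^-$, either $\xi^*(c^-)\le\xi^*(c_1)$ or $|c^--c_1|^2\le3s+8\mu\omega$. Since $\xi^*(c_1)=-\delta/2$, both cases give
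\begin{equation}\label{eq:lower}
|\xi^*(c)|+\delta/2\ \le\ \mu+\sqrt{3s+8\mu\omega}\ \le\ 3\tau_h+3\sqrt{\tau_h\omega}.
\end{equation}
If $\xi^*(c)<0$, the same argument with $P\setminus D$, $c^+$, and $c_2$ gives (\ref{eq:lower}).

Substituting (\ref{eq:upper}) into (\ref{eq:lower}) yields $|h^*(c)|=O(\delta+\delta^{1/4}\omega^{3/4})$. Young's inequality gives the stated bound. If $\omega=O(\delta)$, then (\ref{eq:upper}) gives $\tau_h=O(\delta)$ and (\ref{eq:lower}) gives $\delta=O(\tau_h)$.
\end{proof}

\para{Active pairs.}
Divide $\R^2$ into twelve half-open sectors of $30^\circ$ around the origin, numbered modulo $12$. Assign each point $p$ to the sector of $\bar p$. Two distinct points are \emph{near} if their sector numbers differ cyclically by at most $1$, and \emph{transverse} if they differ by $2$, $3$, or $4$.

Let $\Delta$ be a convex set of planes. A point is \emph{undecided} in $\Delta$ if it is left of some plane of $\Delta$ and right of another. A pair $p,q$ is \emph{active} in $\Delta$ if both points are undecided and one of the following holds:
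\begin{itemize}
\item[(A1)] the pair is transverse;
\item[(A2)] the pair is near, and $h(p)=h(q)$ for some $h\in\Delta$.
\end{itemize}
A point is \emph{active} if it belongs to an active pair. Let $N(\Delta)$ be the number of active pairs. Shrinking $\Delta$ creates no undecided points and no active pairs.

\begin{lemma}\label{lem:trans}
If $p,q$ is active in $\Delta_0$, then $|\det(\bar p,\bar q)|\ge|\bar p-\bar q|/10>0$. If the pair is transverse, then also $|\det(\bar p,\bar q)|\ge1/10$.
\end{lemma}
\begin{proof}
An undecided point has $|p_x|=O(\eta)$ and lies outside $Z$, so $|\bar p|,|\bar q|\ge0.49$. For a transverse pair, $|\det(\bar p,\bar q)|\ge|\bar p||\bar q|/2$, which implies both bounds.

For a near pair, (A2) gives $|p_x-q_x|=O(\eta)|\bar p-\bar q|$, so $\bar p\ne\bar q$. Suppose the line through $\bar p$ and $\bar q$ contains a point $\bar f$ with $|\bar f|<1/10$. The corresponding point $f$ of the line $pq$ has $|f_x|=O(\eta)$, and so lies in $Z$. The angle between $\bar p$ and $\bar q$ is at most $60^\circ$, so $f$ is not between $p$ and $q$. Then one of $p,q$ lies between $f$ and the other, and would have been deleted.
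\end{proof}

We will build a tree of nested convex polytopes of planes, with root $\Delta_0$ and constant depth. A node $\Delta$ keeps its list of active pairs and an arbitrary reference plane $h_\Delta\in\Delta$.

The node also preprocesses the points that are active in its parent but not in $\Delta$. (We regard every point as active in the parent of the root.) Those that are decided form two basic sets, one for each side. The others go into twelve arrays, one per sector, sorted by $h_\Delta$. By (A2), each array has the same strict order for all planes of $\Delta$. Hence, at any descendant, the points left of a plane form a prefix of the array, and the undecided points form a contiguous range. Both can be found by binary search.

Every inactive point of $\Delta$ is thus in one of $O(1)$ sets or arrays held by $\Delta$ and its ancestors. For its own use, $\Delta$ also preprocesses its active points, in twelve arrays sorted by $h_\Delta$.

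\para{Computing pivots.}
Let $p,q$ be active in a node $\Delta$. By Lemma~\ref{lem:trans}, the planes through $p$ and $q$ form a line $\{h^\theta=(\theta,\bar h^\theta):\theta\in\R\}$ with $|d\bar h^\theta/d\theta|\le10$. Let $\pi$ be the nearest-point map onto $\Delta$, and define
$$f(\theta)=h^\theta\bigl(c_{\pi(h^\theta)}\bigr).$$
Probe points have norm at most $\eta$, so $f(-\Theta)>0>f(\Theta)$ for $\Theta=1+|\bar h^0|$. A \emph{pivot} of the pair is a plane $h^\theta$ such that $f$ takes both a nonnegative and a negative value in every neighborhood of $\theta$.

We find a pivot by parametric search~\cite{Meg83}. We maintain an interval with $f\ge0$ at its left end and $f<0$ at its right end; monotonicity of $f$ is not needed. The path $\pi(h^\theta)$ has $O(1)$ linear pieces, so active points change sides at $O(N(\Delta))$ values of $\theta$. A binary search, costing $O^*(N(\Delta))$ per evaluation, shrinks the interval until none of these values is in its interior. We store the resulting partition of the active points.

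Inside the interval, the sign of $f(\theta)$ is now computed in $O^*(1)$ steps. Each step branches on a condition of constant complexity in $\theta$. We simulate this computation. At each branch we evaluate $f$ at the $O(1)$ critical values, and keep a subinterval with the required signs at its ends. When the simulation finishes, the sign is constant in the open interval, so one endpoint gives a pivot. The total time is $O^*(N(\Delta))$.

Suppose $h^*\in\Delta$. Then $|\pi(h^\theta)-h^*|\le|h^\theta-h^*|$. For $c=c_{\pi(h^\theta)}$ we have
$$f(\theta)+\theta-h_0^*=h^*(c)-\langle\bar h^\theta-\bar h^*,\bar c\rangle .$$
By Lemma~\ref{lem:probe}, the right side has absolute value at most $2\eta|h^\theta-h^*|+C_0\delta$. Approaching a pivot $g$ through values of each sign, we obtain
\begin{equation}\label{eq:pivot}
|g_0-h_0^*|\le2\eta|g-h^*|+C_0\delta .
\end{equation}

\begin{lemma}\label{lem:kill}
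Let $h^*\in\Delta$, and let $g$ be a pivot of $p,q$ with $|g-h^*|\ge C_0\delta/\eta$. Let $\Xi$ be a convex set of planes, not containing $g$, such that $h-g$ makes an angle of at most $1/200$ with $h^*-g$ for all $h\in\Xi$. Then $p,q$ is not active in $\Xi$.
\end{lemma}
\begin{proof}
For $v=(v_0,\bar v)$, let $\alpha(v)=v_0+\langle\bar v,\bar p\rangle$. For a transverse pair, let $e=\bar q$ and $\beta(v)=v_0+\langle\bar v,e\rangle$. For a near pair, let $e=(\bar p-\bar q)/|\bar p-\bar q|$ and $\beta(v)=\langle\bar v,e\rangle$. Since $g$ passes through both points, $\alpha(h-g)=-h(p)$. Likewise, $\beta(h-g)$ is a fixed nonzero multiple of $h(q)$ in the first case, and of $h(p)-h(q)$ in the second. So if the pair is active in $\Xi$, then $\alpha$ and $\beta$ each vanish somewhere on $\Xi-g$.

Let $v$ be the unit vector in the direction $h^*-g$. By (\ref{eq:pivot}), $|v_0|\le3\eta$. We have $|\det(\bar p,e)|\ge1/10$ by Lemma~\ref{lem:trans}, and $|\bar p|,|e|\le2$. Hence $\max(|\langle\bar v,\bar p\rangle|,|\langle\bar v,e\rangle|)\ge|\bar v|/40$, and one of $|\alpha(v)|,|\beta(v)|$ is at least $1/50$. That functional has norm at most $3$, so it does not vanish on $\Xi-g$.
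\end{proof}

\para{Subdividing the space of planes.}
We need a few regions that look narrow from many pivots at once. The following construction is in the spirit of approximate Voronoi diagrams~\cite{HP01}.

\begin{lemma}\label{lem:regions}
There is a constant $\gamma>0$ with the following property. For any nonempty set $V$ of at most $\rho$ points in $\R^3$, we can compute in $\rho^{O(1)}$ time $O(\rho\log\rho)$ closed convex polyhedra, each with $O(1)$ facets. For every $x$ with $w:=\mathrm{dist}(x,V)\ge\delta_0$, one of these polyhedra, $\Xi$, contains the ball of radius $\gamma w$ around $x$ and avoids $V$. Moreover, $y-v$ makes an angle of at most $1/200$ with $x-v$ for all $y\in\Xi$ and $v\in V$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a large constant. From a minimum spanning tree of $V$, remove the edges longer than $w/(\Lambda^2\rho)$. Let $J$ be the component containing a point nearest to $x$. Fewer than $2\rho$ sets $J$ arise as $x$ varies, and we fix a point $v_J$ in each. We have $\mathrm{diam}\,J\le w/\Lambda^2$ and $w\le|x-v_J|\le2w$. The distance $\ell$ from $J$ to $V\setminus J$, which is infinite if $J=V$, exceeds $w/(\Lambda^2\rho)$.

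Suppose $\ell\le\Lambda^2w$, so that $w\in[\ell/\Lambda^2,\Lambda^2\rho\ell]$. For each of the $O(\log\rho)$ numbers $W=2^i\ell/\Lambda^2$ in this range, take $O(1)$ cubes of side $W/\Lambda$ whose concentric half-size copies cover the ball of radius $4W$ around $v_J$. For $W\le w<2W$, choose a cube whose half-size copy contains $x$. It subtends an angle $O(1/\Lambda)$ at every point of $V$.

Suppose $\ell>\Lambda^2w$. Take $O(1)$ polyhedral cones with apex $v_J$ and opening $O(1/\Lambda)$, such that every direction lies in one of them with angular margin $1/\Lambda$. Truncate each cone to the points whose coordinate along its axis, measured from $v_J$, is between $\max(\Lambda\,\mathrm{diam}\,J,\ \delta_0/\Lambda)$ and $\ell/\Lambda$. The first bound is at most $w/\Lambda$ and the second exceeds $\Lambda w$. So one truncated cone contains a ball of radius $\Omega(w/\Lambda)$ around $x$. It subtends an angle $O(1/\Lambda)$ at the points of $J$ because of the lower truncation, and at those of $V\setminus J$ because of the upper one.
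\end{proof}

We can now define the tree. A node with $N(\Delta)=0$ is a leaf. At any other node we draw $\rho$ random active pairs, compute a pivot for each, and apply Lemma~\ref{lem:regions} to these pivots. For each polyhedron $\Xi$ in which no sampled pair is active, $\Delta\cap\Xi$ becomes a child, provided it is nonempty.

Being active in $\Xi$ is a semialgebraic condition of constant complexity. So only $n^{O(1)}$ sets of pairs arise from all polyhedra with $O(1)$ facets. By a union bound, with high probability every child has $O(N(\Delta)\log n/\rho)$ active pairs. The depth is therefore $O(1/\eps)$, and every node has constant complexity. From one depth to the next, $\sum N(\Delta)$ grows by a factor $O(\log^2n)$. Hence
\begin{equation}\label{eq:total}
\sum_\Delta N(\Delta)=O^*(n^2).
\end{equation}

Let $C_1=\max(1,C_0/\eta,1/\gamma)$. Suppose an internal node contains the ball of radius $\delta$ around $h^*$, as the root does, and all its pivots are farther than $C_1\delta$ from $h^*$. By Lemmas~\ref{lem:kill} and~\ref{lem:regions}, one of its children contains that ball too. Descending for as long as possible proves the following.

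\begin{lemma}\label{lem:final}
Some node $\Delta^*$ contains the ball of radius $\delta$ around $h^*$, and either has no active pair or has a pivot within $C_1\delta$ of $h^*$.
\end{lemma}

\para{Searching near the pivots.}
At a node $\Delta$, let $P^-$ (resp.\ $P^+$) be the set of points left (resp.\ right) of all its planes. For a sector $j$, let $A_j(\Delta)$ be the list of undecided points in sectors $j-2,\dots,j+2$, sorted by $h_\Delta$. Let $T_j(\Delta)$ be the set of undecided points in sectors $j\pm3$. The undecided points are thus split into $A_j$, $A_{j+6}$, and $T_j$. Each list is a merge of $O(1)$ sorted array ranges, and we never write it out. Ranks, and prefixes and suffixes as stored sets, are available in $O^*(1)$ time.

Let $k$ be the number of undecided points, and let $j$ be a sector holding the most of them. Define a layout by $P^-$, $P^+$, $X_1=A_j\cup T_j$, and $X_2=A_{j+6}$, with both lists sorted by $h_\Delta$. Points of $T_j$ get slack $k$. The slack of any other point is the number of active pairs containing it, plus $|T_j|$ if it is in $A_j$. Every point of $T_j$ is transverse to every point of sector $j$, so $k|T_j|\le12N(\Delta)$. The weight of the layout is therefore $O(N(\Delta)+1)$.

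Two points of $A_j$ are near or transverse. So their order is the same for all planes of $\Delta$ unless they form an active pair, and the same holds in $A_{j+6}$. Consequently, if $X_i$ is sorted by any $h\in\Delta$, with ties broken arbitrarily, each point $p$ gets a rank between $\lo(p)$ and $\hi(p)$. In particular, if $h^*\in\Delta$, then $D$ fits the layout at $t_i=|D\cap X_i|$.

For each pivot $g$ of $\Delta$ we compute $\tau=\tau_{\pi(g)}$. We lay a grid, whose spacing is a small constant times $\tau$, over the ball around $g$ whose radius is a large constant times $\tau$. For each of the $O(1)$ grid points $\lambda$ in $\Delta$, we store $L$ and apply Lemma~\ref{lem:layout}. We take $\Omega_2=Z$. For $\Omega_1$ we take the half-infinite cylinder of radius $1/4$ whose axis passes through the origin in the direction $\nabla\lambda$, starting at distance $1/4$ before the origin. It contains $c_1$, and its part left of $\lambda$ lies in $Z$. This step takes $O^*(N(\Delta))$ time for all pivots together.

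Suppose the fit is loose at the node $\Delta^*$ of Lemma~\ref{lem:final}. Then $N(\Delta^*)>0$, since otherwise all slacks are zero. So some pivot $g$ is within $C_1\delta$ of $h^*$, and $\tau=\Theta(\delta)$ by Lemma~\ref{lem:probe}. Some grid point $\lambda$ is then within $\delta/24$ of $(h_0^*-\delta/4,\bar h^*)$. It lies in $\Delta^*$ and satisfies (\ref{eq:sep}). This gives:

\begin{lemma}\label{lem:loose}
If the fit of $D$ at $\Delta^*$ is loose, the search near the pivots outputs a representative of the cover.
\end{lemma}

\para{Searching sorted lists.}
Call $D$ \emph{$j$-settled} in $\Delta$ if $T_j(\Delta)=\emptyset$ and, within each of $A_j(\Delta)$ and $A_{j+6}(\Delta)$, we have $h(p)<h(q)$ for all $p\in D$, $q\notin D$, and $h\in\Delta$. If the fit at $\Delta^*$ is not loose, then $D$ is $j$-settled there, for the sector $j$ of the layout. Indeed, a point of $T_j$ would belong to $U_1(t_1)$, and within each list $\hi(p)\le t_i<\lo(q)$ for $p\in D$ and $q\notin D$.

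A settled set consists of $P^-$ and a prefix of each list. This is the monotone matrix of~\cite{Sha97,AP08}. We cannot afford to search the whole matrix at every node, so we search only a few of its rows.

At every node $\Delta$, for each $j$ with $T_j(\Delta)=\emptyset$, we perform the following \emph{scan}. Let $Y$ range over the empty prefix of $A_j$ and the prefixes that end at a point active in the parent of $\Delta$. By binary search, find the longest prefix $Y'$ of $A_{j+6}$ for which $Z\cap\I(P^-\cup Y\cup Y')$ contains a point $c$. If the remaining points lie in $B(c')$ for some $c'\in Z$, output $(c,c')$. Each $Y$ takes $O^*(1)$ time.

If $D$ is $j$-settled in $\Delta$ and the prefix $Y=D\cap A_j$ is tried, then $Y'\supseteq D\cap A_{j+6}$, and the scan outputs a representative. The scan for $j+6$ exchanges the roles of the two lists.

\begin{lemma}\label{lem:scan}
If the fit of $D$ at $\Delta^*$ is not loose, then a scan at $\Delta^*$ or at one of its ancestors outputs a representative of the cover.
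\end{lemma}
\begin{proof}
If no point is undecided in $\Delta^*$, the empty prefix succeeds. Otherwise $D$ is $j$-settled in $\Delta^*$ for a sector $j$ that contains an undecided point $p_0$. Let $\Delta$ be the first node on the path from the root to $\Delta^*$ in which $D$ is $j$-settled. At the root all prefixes are tried, so assume that $\Delta$ has a parent $\Delta'$.

Let $p$ and $p'$ be the last points of $D$ in $A_j(\Delta)$ and $A_{j+6}(\Delta)$. If one of them does not exist, or is active in $\Delta'$, a scan at $\Delta$ succeeds. Assume that both exist and are inactive in $\Delta'$. We show that $D$ is $j$-settled in $\Delta'$, contradicting the choice of $\Delta$.

Both $p$ and $p_0$ are undecided in $\Delta'$, so they are not transverse. Thus $p$ is in sector $j-1$, $j$, or $j+1$. Any point of $T_j(\Delta')$ would be transverse to $p$ and make it active. Hence $T_j(\Delta')=\emptyset$.

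Every other point $q\in A_j(\Delta')$ has a fixed strict order relative to $p$ throughout $\Delta'$. If $q\notin D$, then $q$ follows $p$, as the plane $h^*$ shows. Suppose $q\in D$ follows $p$. Then $q$ is left of $h^*\in\Delta$, and right of every plane of $\Delta$ that has $p$ on its right. So $q$ is undecided in $\Delta$, contrary to the choice of $p$. Hence all other points of $D\cap A_j(\Delta')$ precede $p$, and all points of $A_j(\Delta')\setminus D$ follow it. The same argument applies to $p'$ and $A_{j+6}(\Delta')$.
\end{proof}

\para{Putting pieces together.}
In each frame we build the tree and run both searches at every node. Filtering the active pairs, building the arrays, and scanning take $O^*(N(\Delta'))$ time at a node with parent $\Delta'$, and $O^*(n^2)$ time at the root. Each node has $O^*(1)$ children. Computing the pivots and searching near them takes $O^*(N(\Delta))$ time. By (\ref{eq:total}), the total is $O^*(n^2)$.

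Lemmas~\ref{lem:loose} and~\ref{lem:scan} show that every tight cover with $\delta\le\eta$ gets a representative. Lemma~\ref{lem:far} accounts for the other tight covers. After rescaling $\eps$, we have the following result for a fixed radius.

\begin{theorem}\label{thm:decide}
Let $P\subset\R^3$ consist of $n$ points, and let $0<r<r_0$ and $\eps>0$. In $O(n^{2+\eps})$ expected time one can compute a list of covers of $P$ by two balls of radius $r$ that meets every connected component of the space of such covers. In particular, this space has $O(n^{2+\eps})$ components.
\end{theorem}

\section{Computing the Optimal Radius}
\label{sec:opt}
As in~\cite{ABS13}, we apply Chan's randomized technique~\cite{Chan99b} to a cutting of the space of planes. Here $P$ is again the whole input. The \emph{cost} of a plane is the larger of the radii of the smallest balls enclosing its two sides. Then $r^*$ is the minimum cost.

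We may restrict attention to planes whose normal has a positive coordinate of largest absolute value, and whose offset is bounded in terms of $P$. These planes form three boxes in $\R^3$, one per coordinate axis, which we triangulate. For a closed simplex $\Delta$ of planes, let $\opt(\Delta)$ be the minimum cost in $\Delta$.

\para{Decision algorithm.}
Let $0<r<r_0$. We claim that $\opt(\Delta)\le r$ if and only if one of the following holds:
\begin{itemize}
\item[(D1)] some plane on the boundary of $\Delta$ has cost at most $r$;
\item[(D2)] some cover listed by Theorem~\ref{thm:decide} has its bisector in $\Delta$.
\end{itemize}
Each condition is clearly sufficient. Conversely, let $h\in\Delta$ have cost at most $r$. Let $c_1,c_2$ be the centers of balls of radius $r$ containing its left and right sides, and let $h^*$ be their bisector. A point left of a convex combination of $h$ and $h^*$ is left of one of them, so it lies in the first ball. Similarly, a point on the right lies in the second ball. Every such combination thus has cost at most $r$. None is a constant function, because $r<r_0$.

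Next, join $(c_1,c_2)$ to a listed cover by a path of covers, and take their bisectors. Altogether we get a path of planes of cost at most $r$, from $h$ to the bisector of a listed cover. It either ends in $\Delta$ or meets the boundary of $\Delta$, which proves the claim.

To test (D1), associate with each $p\in P$ the dual plane $\{h:h(p)=0\}$. These cut each facet of $\Delta$ in an arrangement of at most $n$ lines. We tour its faces of all dimensions so that points change sides $O(n^2)$ times in total. We store all versions of both sides and test each by Lemma~\ref{lem:program}. The whole decision takes $O^*(n^2)$ expected time.

To decide the strict inequality $\opt(\Delta)<r$, for $0<r\le r_0$, we run this procedure with $r$ symbolically decreased by an infinitesimal. The tree of Section~\ref{sec:near} has constant depth. Hence every quantity we compute is an algebraic function of constant complexity in $r$ and $O(1)$ input points, and each operation still takes constant time.

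\para{Optimization algorithm.}
We keep the best radius $r$ found so far, initially $r_0$, and stop if it becomes $0$. Suppose no dual plane crosses the interior of $\Delta$. Then the partition of $P$ is constant on each relatively open face of $\Delta$. We compute $\opt(\Delta)$ from $O(1)$ smallest enclosing balls, in $O(n)$ time, and update $r$.

Otherwise, we divide $\Delta$ into $O(\rho^3)$ simplices, each crossed by at most a $1/\rho$ fraction of the dual planes that cross $\Delta$. Such a cutting can be built in $O(n\rho^2)$ time~\cite{Cha93}. We visit these simplices in random order, and recurse into a simplex $\Delta'$ only if $\opt(\Delta')<r$.

The $i$th simplex causes a recursive call only if it is strictly better than all earlier ones, which has probability at most $1/i$. So each call makes $O(\log n)$ recursive calls in expectation. The depth is $O(1/\eps)$, and the expected total number of decisions is $O(\rho^3\log^{O(1/\eps)}n)=O^*(1)$. Rescaling $\eps$ once more gives our main theorem.

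\begin{theorem}
For every $\eps>0$, a Euclidean $2$-center of any set of $n$ points in $\R^3$ can be computed exactly in $O(n^{2+\eps})$ expected time.
\end{theorem}

\end{document}
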